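\documentclass[a4paper]{article}

\usepackage{amsmath,amssymb,amsthm,a4wide}
\usepackage[ruled]{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage{enumerate,hyperref}
\usepackage{lmodern}
\usepackage[T1]{fontenc}

\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\dec}{dec}
\DeclareMathOperator{\rep}{rep}
\newcommand{\NP}{{\sf NP}}
\newcommand{\PT}{{\sf P}}
\newcommand{\EXP}{{\sf EXPTIME}}
\newcommand{\Z}{\mathbb Z}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\title{Automata with Compressed Labels: Stacks are in NP,\\
Folding is in P, Free Groups are EXPTIME-complete}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study automata whose transitions are labelled with strings given by
straight-line programs. Je\.z proved that membership of a compressed string is
in \NP{} for such NFAs and in \PT{} for such DFAs. We strengthen both
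statements and determine what becomes of them in free groups.

First, the \NP{} bound holds for reachability in pushdown systems that push and
pop compressed strings; membership is the case of one push followed by pops.
Second, every automaton with compressed labels can be folded, that is, merged
into its finest deterministic quotient, in polynomial time. Consequently, fully
compressed subgroup membership in free groups is in \PT. This answers a question
of Lohrey, which Linton had answered for a bounded number of generators.
Third, for NFAs over a free group the problem is \EXP-complete, even for
submonoids in which all generators but one are fixed.
\end{abstract}

\section{Introduction}\label{sec:intro}

\subsection{Compression and straight-line programs}

When data are stored compressed, one would like to query them without unpacking.
The usual model for this task is the \emph{straight-line program} (SLP), a
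context-free grammar that derives a single string. The string may be
exponentially longer than the grammar, and yet equality testing~\cite{Pla} and
many other basic operations take polynomial time; see the survey~\cite{LohSurvey}.

SLPs also appear where nothing was compressed on purpose. A composition of
automorphisms of a free group can send a generator to an exponentially long
word, but this word has a small SLP. Schleimer~\cite{Sch} used this to solve the
word problem for the automorphism group in polynomial time. Algorithms for
compressed words have since become a standard tool of computational group theory.

\subsection{Membership problem}

In the \emph{fully compressed membership problem}, both the input string and the
transition labels of an automaton are given by SLPs. Plandowski and
Rytter~\cite{PR} showed that it is \NP-hard for NFAs and conjectured that it is
in \NP. After partial results by Lohrey and Mathissen~\cite{LM}, Je\.z~\cite{Jez}
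proved the conjecture, and showed that the problem is in \PT{} for DFAs.

Two related problems are known to be in \NP. One is non-emptiness of the
intersection of two DFAs with compressed labels, by Linton~\cite[Theorem~3.1]{Lin}.
The other is reachability for a stack over one letter with compressed updates,
that is, for a counter with binary updates, by Haase, Kreutzer, Ouaknine and
Worrell~\cite{HKOW}.

In a free group, NFAs define rational subsets, and the role of DFAs is played by
the Stallings graphs of subgroups~\cite{Sta}. Subgroup membership was shown to be
in \PT{} by Gurevich and Schupp~\cite{GS} when the input may contain binary powers
of letters, and by Lohrey~\cite{LohGL} when it may contain binary powers of
explicit words. Lohrey asked whether the same holds for arbitrary SLPs.
Linton~\cite[Corollary~5.9]{Lin} proved that it does for every fixed number of
subgroup generators; this restricted form is the one used in the recent work of
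Kapovich~\cite{Kap}. To our knowledge, the general question was open, as was the
complexity for rational subsets.

\subsection{Our results and techniques}

The first theorem strengthens the NFA part of the result of~\cite{Jez}.

\begin{theorem}\label{thm:stack}
Reachability in pushdown systems with compressed labels is \NP-complete.
In particular, non-emptiness of the intersection of two NFAs with compressed
labels is in \NP.
\end{theorem}

The second strengthens the DFA part. The \emph{folding} of an automaton is its
finest deterministic quotient, so a DFA is an automaton with nothing to fold.

\begin{theorem}\label{thm:fold}
Over a fixed alphabet, the folding of any automaton with compressed labels can be
computed in polynomial time, as a DFA with compressed labels. This holds both in
the monoid and in the group setting.
Fully compressed subgroup membership for free groups is \PT-complete, with the
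rank and the number of generators being part of the input.
\end{theorem}

After these two results one might expect the \NP{} bound to hold in free groups as
well. It fails as badly as it can: up to a polynomial, decompression is optimal
among all problems solvable in exponential time.

\begin{theorem}\label{thm:group}
Fully compressed rational subset membership for the free group $F_2$ is
\EXP-complete. Moreover, there are a fixed finite set $U\subseteq F_2$ and a fixed
$z\in F_2$ such that it is \EXP-complete to decide, given an SLP for $g\in F_2$,
whether $z$ lies in the submonoid generated by $U\cup\{g\}$.
\end{theorem}

For Theorem~\ref{thm:stack} we parse all strings in the same way, as in
signature encoding~\cite{MSU} and recompression~\cite{Jez}. Our parsing never
looks to the right. It can therefore be maintained on a stack by operations at the
top, and what remains is the usual saturation procedure~\cite{BEM} combined
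with~\cite{HKOW}.

For Theorem~\ref{thm:fold} we fold one compressed edge at a time onto an already
folded subgraph. This step is essentially Linton's transition fold~\cite{Lin}. It
uses his prefix algorithm and, through it, the DFA algorithm of~\cite{Jez}, which
we do not reprove. What is new is the order of the steps and a potential that
bounds their number by $O(n^4)$. Accounting for progress on all length scales is
in the spirit of Agol, Hass and Thurston~\cite{AHT}. The quantity $2b_1-b_0$ in
the potential is familiar from free factor systems~\cite{HM}.

For Theorem~\ref{thm:group} we concatenate all labels of an automaton into one
compressed string. A small automaton can pick a label from it by cancelling
everything on both sides. We can thus double the state set and shrink it back,
polynomially many times. Encoding states by group elements is a device of Lohrey
and Steinberg~\cite{LS}.

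The proofs are in the appendix. We make no attempt to optimise the polynomials.

\section{Preliminaries}\label{sec:prelim}

\subsection{Straight-line programs}

All nonempty strings of an instance are defined by nonterminals of one grammar in
Chomsky normal form, and $\val(X)$ is the string defined by $X$. The number $n$
bounds the numbers of nonterminals, states and transitions of the instance. Hence
every label has length at most $2^n$. A \emph{block} of a string is a maximal
factor of the form $a^k$, where $a$ is a letter.

We write $F(\Sigma)$ for the free group with basis $\Sigma$. A string over
$\Sigma^{\pm1}$ is \emph{reduced} if no letter stands next to its inverse. The
elements $a^jba^{-j}$, $j\ge1$, freely generate a subgroup of $F_2=F(a,b)$. We use
this embedding to change the rank.

\subsection{Input}

An NFA \emph{with compressed labels} has transitions labelled with strings given
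by SLPs. It is a DFA if the labels are nonempty and distinct transitions leaving a
state begin with distinct letters.

A \emph{pushdown system} has transitions that push or pop a string $w$, possibly
empty. A push from $p$ to $q$ leads from the configuration $(p,u)$ to $(q,uw)$, and
a pop leads from $(p,uw)$ to $(q,u)$. \emph{Reachability} asks, for given states
$s,t$, whether $(s,\epsilon)$ leads to $(t,\epsilon)$.

For folding, we view an automaton as a directed multigraph with nonempty labels.
In the \emph{monoid setting} every edge is a transition. In the \emph{group setting}
the labels are reduced strings over $\Sigma^{\pm1}$, and every edge $e$ gives two
transitions: $e$ and its reverse $\bar e$, which has the inverse label. A graph is
\emph{folded} if its transitions form a DFA.

The \emph{expansion} of a graph is obtained by subdividing its edges into edges
labelled with single letters. Its vertices are called \emph{points}. A \emph{fold}
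takes two transitions of the expansion with the same origin and the same label,
and identifies them and their endpoints. All maximal sequences of folds give the
same graph, the finest folded quotient of the expansion. This is the \emph{folding}.
To compute it means to output a graph with compressed labels that has it as its
expansion, together with the images of the input vertices.

The \emph{value} of a path over $\Sigma^{\pm1}$ is the product of its labels in
$F(\Sigma)$. \emph{Fully compressed rational subset membership} asks whether a
given element is the value of an accepting path of a given NFA. \emph{Fully
compressed subgroup membership} asks whether $w\in\langle w_1,\dots,w_k\rangle$.
In both problems all strings are given by SLPs.

\subsection{Known results}

\begin{lemma}[\cite{Pla,LohWP,Sch}, see~\cite{LohSurvey}]\label{lem:tools}
For strings given by SLPs, the following can be done in polynomial time: testing
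equality; computing lengths and longest common prefixes; computing SLPs for a
factor with given end positions, for the inverse, and for the reduced form.
\end{lemma}

\begin{lemma}[\cite{HKOW}]\label{lem:counter}
The following problem is in \NP. Given a directed graph with integer weights
written in binary and vertices $p,q$, is there a walk from $p$ to $q$ of weight $0$
all of whose prefixes have nonnegative weight?
\end{lemma}

\begin{lemma}[{\cite[Theorem~4.2]{Lin}}]\label{lem:prefix}
Over a fixed alphabet, given a DFA with compressed labels and an SLP for $w$, one
can decide in polynomial time whether some prefix of $w$ is accepted, and compute
the length of the longest such prefix.
\end{lemma}

We use Lemma~\ref{lem:prefix} in the following form.

\begin{lemma}\label{lem:read}
Let $Z$ be a folded graph over a fixed alphabet, $p$ a vertex, and $w$ a
compressed string, reduced in the group setting. In polynomial time one can compute
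the longest prefix of $w$ that labels a path from $p$ in the expansion of $Z$, and
the point where this path ends.
\end{lemma}

\section{Automata with a stack}\label{sec:stack}

\subsection{Basic classifications}

Let $\Sigma_0=\Sigma$ be the stack alphabet. Let $\Sigma_{i+1}$ have one letter
$\langle g\rangle$ for every nonempty string $g$ over $\Sigma_i$, and put
$\val(\langle g\rangle)=\val(g)$. Fix a linear order on each $\Sigma_i$. These
infinite alphabets are used only in the analysis.

A position $j\geq3$ of a string $a_1\cdots a_m$ over $\Sigma_i$ is a \emph{cut} if
\[
a_{j-2}\ge a_{j-1}<a_j .
\]
Split the string just after every cut. The parts that end with a cut are
\emph{phrases}, and the possibly empty rest is the \emph{tail}.

\emph{Level $0$} of a string $w\in\Sigma^*$ is $w$ itself. \emph{Level $i+1$} is
obtained from level $i$ by replacing each phrase $g$ with $\langle g\rangle$ and
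dropping the tail. The occurrences of letters on all levels are the \emph{nodes} of
a forest $T(w)$. The children of $\langle g\rangle$ are the nodes of the phrase
$g$, and the roots are the nodes in the tails. Each node covers an interval of
positions of $w$.

Two cuts are never adjacent, so each level is at most half as long as the previous
one. Whether a position is a cut does not depend on later letters. By induction on
the level, this gives
\begin{equation}\label{eq:causal}
\text{the nodes of $T(wv)$ that end within $w$ are exactly the nodes of $T(w)$.}
\end{equation}
The left context does matter, but only for a few nodes.

\begin{lemma}\label{lem:local}
Let $w,v\in\Sigma^*$, and let $y$ be level $i$ of $w$. There are strings $x,x',z$
with $|x|,|x'|\le4$ such that level $i$ of $v$ is $xz$ and level $i$ of $wv$ is
$yx'z$. Corresponding nodes of the two copies of $z$ cover the same positions of $v$.
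\end{lemma}

A letter is \emph{native} if it occurs in $T(\val(X))$ for some nonterminal $X$ of
the input. If $\langle g\rangle$ is native, so are the letters of $g$.

A node of $T(v)$ is \emph{stable} if it is on level $0$ or is not among the first
four nodes of its level. By Lemma~\ref{lem:local}, a stable node is also a node of
$T(wv)$, for every $w$. The maximal stable nodes of $T(\val(X))$ partition the
positions of $\val(X)$. Let $\dec(X)$ be the string of their letters, from left to
right.

\begin{lemma}\label{lem:native}
There are $O(n^2)$ native letters. If $\langle g\rangle$ is native, then $g$ has
$O(n)$ blocks. Each $\dec(X)$ has $O(n^2)$ blocks. All these blocks have length at
most $2^n$.
\end{lemma}

\subsection{Outline of the algorithm}

A \emph{dictionary} consists of new letters with acyclic rules $c\to g$, and of a
string $\dec(X)$ for every label $X$. Its strings are written as products of powers
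of letters, with exponents in binary. It is \emph{valid} if $\dec(X)$ expands to
$\val(X)$ for every label $X$. The native letters, with the rules
$\langle g\rangle\to g$ and the strings $\dec(X)$ above written block by block,
form the \emph{native dictionary}. It is valid and of polynomial size.

\begin{algorithm}[H]
\caption{Reachability in a pushdown system $P$}\label{alg:stack}
\begin{algorithmic}[1]
\State guess a dictionary of polynomial size and check that it is valid
\State replace each push of $X$ by a path that pushes $\dec(X)$ power by power,
where $a^k$ is pushed as $a$ and then $a^{k-1}$
\State replace each pop of $X$ by the inverse sequence of operations
\For{each state $q$ present at this point and each rule $c\to g$}
\State add a cycle at $q$ that pops $g$ power by power and pushes $c$
\Comment{contraction}
\State add a cycle at $q$ with the inverse sequence of operations
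\EndFor
\State solve reachability in the resulting system $P'$
\end{algorithmic}
\end{algorithm}

The inner states of all new paths and cycles are fresh.

\subsection{Details}

The system $P'$ can keep its stack parsed as in $T(w)$, as far as native letters
allow. Stable nodes are what makes one fixed sequence of pushes correct in every
context.

\begin{lemma}\label{lem:sim}
For every valid dictionary, if $(s,\epsilon)$ leads to $(t,\epsilon)$ in $P'$, then
it does so in $P$. For the native dictionary the converse holds too.
\end{lemma}

Every label of $P'$ is a power of one letter, and this case reduces to counters.

\begin{lemma}\label{lem:powers}
Reachability is in \NP{} for pushdown systems whose labels have the form $a^k$,
where $a$ is a letter and $k\ge0$ is written in binary.
\end{lemma}

\section{Folding}\label{sec:fold}

\subsection{Basic classifications}

Degrees and Betti numbers refer to the underlying undirected graph, and a loop
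contributes two to the degree. Thus $b_0$ is the number of components and
$b_1=|E|-|V|+b_0$.

A fold is \emph{closed} if the two transitions already have the same endpoint, and
\emph{open} otherwise. An open fold preserves $b_0$ and $b_1$. A closed fold
preserves $b_0$ and lowers $b_1$ by one. Hence any sequence of folds applied to the
input contains at most $n$ closed ones.

The \emph{directions} at a point of the expansion are the labels of the edges
leaving it and the inverses of the labels of the edges entering it. In the monoid
setting these inverses are formal symbols. A point inside an edge has two
directions. After a fold, the image of a point has all the directions that the
point had.

\subsection{Outline of the algorithm}

The algorithm works in \emph{passes}. A pass takes the graph apart, removing long
edges first. It then inserts the edges, in the opposite order, into a growing
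folded subgraph $Z$. An inserted edge may be \emph{absorbed}, that is, folded
entirely onto $Z$. This identifies two points and may make $Z$ unfolded. If there is
a risk of that, we simply start again.

\begin{algorithm}[H]
\caption{Folding a graph}\label{alg:fold}
\begin{algorithmic}[1]
\Repeat
\State $C\gets$ the set of all edges, \quad $m\gets|C|$
\For{$i\gets m,\dots,1$}
\If{some vertex has degree one in $C$}
\State $e_i\gets$ the edge of $C$ at this vertex; call $e_i$ \emph{pendant}
\Else
\State $e_i\gets$ an edge of $C$ with the longest label
\EndIf
\State remove $e_i$ from $C$
\EndFor
\State $Z\gets\emptyset$
\For{$i\gets1,\dots,m$}
\State insert $e_i$ into $Z$ \Comment{Algorithm~\ref{alg:insert}}
\If{$e_i$ was absorbed and is not pendant} abort the pass \EndIf
\EndFor
\Until{the pass was not aborted}
\end{algorithmic}
\end{algorithm}

\subsection{Inserting an edge}

Let $e$ be a transition outside $Z$, from $p$ to $q$, with label $w$. To
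\emph{slide} $e$, find by Lemma~\ref{lem:read} the longest prefix $x$ of $w$ that
can be read in $Z$ from $p$, and the point $r$ reached. If $r$ lies inside an edge
of $Z$, make it a vertex and keep both parts of that edge in $Z$. Then there are
two cases.
\begin{itemize}
\item If $w=xy$ with $y\ne\epsilon$, let $e$ lead from $r$ to $q$ with label $y$.
\item If $w=x$, delete $e$ and identify $r$ with $q$. The edge is absorbed.
\end{itemize}
On the expansion, a slide is a sequence of $|x|$ folds.

\begin{algorithm}[H]
\caption{Inserting an edge $e$ into a folded subgraph $Z$}\label{alg:insert}
\begin{algorithmic}[1]
\State slide $e$; stop if it is absorbed
\If{we are in the group setting}
\State slide $\bar e$; stop if it is absorbed
\If{$e$ is a loop at $p$ with label $xyx^{-1}$, where $x\neq\epsilon$ and $y$ is
cyclically reduced}
\State\label{line:loop} replace $e$ by an edge labelled $x$ from $p$ to a new
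vertex, and a loop labelled $y$ there
\EndIf
\EndIf
\State add what remains of $e$ to $Z$
\end{algorithmic}
\end{algorithm}

\subsection{Invariants}

\begin{enumerate}[({Fold} 1)]
\item The expansion of the current graph arises from that of the input by folds.
\item Every label is a factor of an input label.
\item Every vertex is the image of an input vertex or has at least three directions.
\item Just before $e_i$ is inserted, $Z$ is folded and is the image of
$\{e_1,\dots,e_{i-1}\}$. At the end of a pass that is not aborted, $Z$ is folded and
contains all edges.
\end{enumerate}

\begin{lemma}\label{lem:inv}
Algorithm~\ref{alg:fold} preserves (Fold 1)--(Fold 4). The graph always has at most
$5n$ vertices and $6n$ edges, and each pass takes polynomial time.
\end{lemma}

\subsection{Running time}

An aborted pass may shorten only a tiny part of the graph, so the total length of
the labels does not measure progress well. We use one measure for each length
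scale $\lambda$. Regard a set $Y$ of edges of the expansion of $\Gamma$ as a graph
without isolated vertices, and put
\[
h(Y)=2b_1(Y)-b_0(Y),\qquad
\psi_\lambda(\Gamma)=\max_Y\Bigl(h(Y)-\frac{|Y|}{\lambda}\Bigr).
\]
The algorithm never computes these numbers.

\begin{lemma}\label{lem:potential}
Let $\Gamma'$ arise from $\Gamma$ by folds, $k$ of which are closed. Then
$\psi_\lambda(\Gamma')\ge\psi_\lambda(\Gamma)-2k$.
Suppose in addition that the expansion of $\Gamma$ has a subgraph $C$ with fewer
than $\lambda$ edges and no vertex of degree one, whose image has at most $|C|-\ell$
edges. Then $\psi_\lambda(\Gamma')\ge\psi_\lambda(\Gamma)-2k+\ell/\lambda$.
\end{lemma}

\begin{lemma}\label{lem:passes}
Algorithm~\ref{alg:fold} aborts at most $96n^3$ passes.
\end{lemma}

\section{Lower bound for free groups}\label{sec:lower}

\subsection{Guarded automata and invariants}

A \emph{guarded automaton} over $F(\Delta)$ has distinguished states $s\ne t$ and
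comes with a homomorphism $\theta\colon F(\Delta)\to\Z_2^d$. Each transition has a
compressed label $w$ and a \emph{guard}, which is either $\top$ or a pair
$(i,\beta)$ with $1\le i\le d$ and $\beta\in\Z_2$. A transition from $p$ to $q$
leads from $(p,v)$ to $(q,vw)$, provided that its guard is $\top$ or
$\theta_i(v)=\beta$. The automaton \emph{accepts} if $(s,1)$ leads to $(t,1)$.

A \emph{rule system} is defined in the same way, but it has only one state and a
\emph{target} $z\neq1$. Its transitions are called \emph{rules}, and it accepts if
$1$ leads to $z$.

All our automata and rule systems satisfy two invariants.
\begin{enumerate}[({Grd} 1)]
\item If a transition has a guard other than $\top$, its label $w$ has $\theta(w)=0$.
\item No nonempty closed path has value $1$, even if guards are disregarded.
\end{enumerate}
The letters added to $\Delta$ in Section~\ref{sec:round} are sent to $0$ by $\theta$.

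\begin{lemma}\label{lem:start}
Acceptance is \EXP-hard for guarded automata satisfying (Grd 1)--(Grd 2).
\end{lemma}

\subsection{Outline of the reduction}\label{sec:round}

We remove the coordinates of $\theta$ one at a time. Each round consists of three
steps.

\begin{description}
\item[Doubling.] Store $\theta_d(v)$ in the state. A transition from $p$ to $q$ with
label $w$ gives, for each $\beta\in\Z_2$, a transition from $(p,\beta)$ to
$(q,\beta+\theta_d(w))$ with the same label and guard. If that guard is $(d,\beta)$,
it becomes $\top$. If it is $(d,1-\beta)$, the transition is omitted. The
distinguished states are $(s,0)$ and $(t,0)$, and $\theta$ loses its last coordinate.

\item[Naming.] Add two letters $a,b$. Number the states from $1$, beginning with
$s$ and $t$, and give the $j$-th state $q$ the name $\hat q=a^jba^{-j}$. A transition
from $p$ to $q$ with label $w$ becomes a rule with label $\hat p\,w\,\hat q^{-1}$ and
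the same guard. The target is $\hat s\,\hat t^{-1}$.

\item[Merging.] Add a letter $\#$. For each guard $c$ in use, let $w_1,\dots,w_k$ be
the labels of the rules with this guard, and put
\[
g_c=w_1\#w_2\#\cdots\#w_k .
\]
Let $R$ be the set of reduced strings over the old alphabet $\Delta^{\pm1}$. The new
automaton has, for each $c$, a branch from $s$ to $s$ that reads
\[
(\#^{-1}R)^*\;\,g_c\;\,(R\,\#^{-1})^* .
\]
Here $g_c$ labels a single transition, with guard $c$. Each starred part is read by
a trim automaton with letter transitions and $O(|\Delta|)$ states, which remember
the last letter. These automata are attached by transitions labelled $1$. Finally, a
transition labelled $z^{-1}$ leads from $s$ to a new state $t$. All transitions
other than the $g_c$ have guard $\top$.
\end{description}

\subsection{Details}

\begin{lemma}\label{lem:name}
Doubling and naming preserve acceptance and (Grd 1)--(Grd 2).
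\end{lemma}

In the merged automaton the starred parts are meant to cancel all of $g_c$ except
one $w_i$. Nothing forces them to do so, and (Grd 2) is what makes other choices
useless.

\begin{lemma}\label{lem:merge}
Merging preserves acceptance and (Grd 1)--(Grd 2).
\end{lemma}

The merged automaton has $O((d+1)|\Delta|^2)$ states and transitions, however many
rules there were. So the doublings do not accumulate.

\appendix

\begin{center}
{\huge Appendix}
\end{center}

\section{Additional material for Section~\ref{sec:intro}}

\begin{proof}[Proof of Theorem~\ref{thm:stack}]
A dictionary is turned into an SLP by repeated squaring, so its validity can be
checked in polynomial time by Lemma~\ref{lem:tools}. By Lemma~\ref{lem:powers},
Algorithm~\ref{alg:stack} runs in nondeterministic polynomial time. It is correct by
Lemmas~\ref{lem:native} and~\ref{lem:sim}.

Given NFAs $N_1,N_2$, build a system that follows an accepting path of $N_1$,
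pushing its labels, and then follows an accepting path of $N_2$ backwards, popping
its labels. It can finish with an empty stack exactly when
$L(N_1)\cap L(N_2)\ne\emptyset$. If $N_1$ has a single transition, this is fully
compressed membership, which is \NP-hard~\cite{PR}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:fold}]
By Lemmas~\ref{lem:inv} and~\ref{lem:passes}, Algorithm~\ref{alg:fold} stops in
polynomial time. By (Fold 1) and (Fold 4), its output represents the folding.

To decide whether $w\in\langle w_1,\dots,w_k\rangle$, embed the group in $F_2$,
reduce all strings and discard trivial generators. Fold the graph that has one
vertex and a loop for each $w_i$. By~\cite{Sta}, the reduced string $w$ belongs to
the subgroup if and only if it labels a closed path at the image of this vertex.
Lemma~\ref{lem:read} decides this. For $k=0$ the problem is the compressed word
problem for $F_2$, which is \PT-hard~\cite{LohWP}.
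\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:group}]
For uncompressed input, rational subset membership in free groups is in
\PT~\cite{BS}. Decompression therefore gives the upper bound, also for submonoids.

For the lower bound, take an automaton from Lemma~\ref{lem:start} and perform $d$
rounds of doubling, naming and merging. Each round adds three letters. So after
every round the automaton has size polynomial in $d$ and in the size of the initial
alphabet, with one polynomial for all rounds. A round keeps the old nonterminals. It
adds new ones only for the names, the rule labels, the strings $g_c$ and the short
labels, and their number is polynomial in the size of the current automaton and
alphabet. The values $\theta_d(w)$ are computed bottom-up in the grammar. Hence the
whole construction takes polynomial time.

By Lemmas~\ref{lem:name} and~\ref{lem:merge}, the result is an equivalent automaton
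with $d=0$. This is an ordinary NFA with compressed labels, and it accepts if and
only if some path from $s$ to $t$ has value $1$. Embedding its group in $F_2$ proves
the first claim.

Starting from this automaton over $F_2$, apply naming and merging once more. The
alphabet and the target produced by naming are now fixed, and $\top$ is the only
guard. So the merged automaton is fixed, except for the label $g_\top$. A final
naming gives a rule system over a fixed alphabet, with a fixed target, in which all
rules but one are fixed. It accepts if and only if the target lies in the submonoid
generated by the labels. Embed its group in $F_2$.
\end{proof}

\section{Additional material for Section~\ref{sec:prelim}}

\begin{proof}[Proof of Lemma~\ref{lem:read}]
A path in the expansion labelled with a prefix of $w$ cannot turn back inside an
edge; in the group setting this is because $w$ is reduced. Apply
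Lemma~\ref{lem:prefix} once for each vertex $q$, with $p$ starting and only $q$
accepting. This finds the longest prefix of $w$ that leads to a vertex, and that
vertex. At most one transition from there begins with the next letter of $w$. The
rest of the path is given by the longest common prefix of its label and the rest of
$w$.
\end{proof}

\section{Additional material for Section~\ref{sec:stack}}

\begin{proof}[Proof of Lemma~\ref{lem:local}]
For $i=0$ take $x=x'=\epsilon$. Assume the claim for $i$. A position of $z$ other
than the first two is a cut in $xz$ if and only if it is a cut in $yx'z$. Call such
cuts \emph{common}. The phrases that end at common cuts, except the first such
phrase, lie inside $z$ and are the same in both strings. They form the new $z$.

Every other phrase of $xz$ ends at the first common cut or at one of the first
$|x|+2\le6$ positions. Cuts are not adjacent, so there are at most $1+3$ such
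phrases. They form the new $x$. In $yx'z$, the phrases ending within $y$ are those of
$y$. The same count applies to the remaining phrases outside the new $z$, and they
form the new $x'$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:native}]
Each $\val(X)$ has at most $n+1$ nonempty levels, each of length at most $2^n$. If
$X\to YZ$, then by Lemma~\ref{lem:local} each level of $\val(X)$ contains at most four
letters that occur neither in $T(\val(Y))$ nor in $T(\val(Z))$. A rule $X\to a$
contributes one letter. So each level has at most $4n$ native letters.

Consider a tail, or a phrase without its last letter. It contains no three
consecutive letters $a\ge b<c$. So it first increases strictly and afterwards never
increases, and each letter forms at most two blocks in it. Thus every phrase and
every tail in $T(\val(X))$ has at most $8n+1$ blocks.

The parent of the $j$-th node of a level is among the first $j$ nodes of the next
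level. So all ancestors of an unstable node are unstable. Hence the maximal stable
nodes of a level are exactly the stable nodes in its first four phrases and in its
tail. In each of these they form a suffix. So $\dec(X)$ is a concatenation of at
most $5(n+1)$ strings with at most $8n+1$ blocks each.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:sim}]
Take a computation of $P'$ from $(s,\epsilon)$ to $(t,\epsilon)$, and expand every
stack by the rules of the dictionary. A completed cycle does not change the expanded
stack. The path replacing a push or a pop of $X$ appends or removes $\val(X)$. So we
obtain a computation of $P$.

Now let the dictionary be native. All letters of a reachable stack $w$ of $P$ are
native. So the maximal nodes of $T(w)$ with native letters partition the positions of
$w$. Let $\rep(w)$ be the string of their letters. We show that the path replacing a
push of $X$, together with contractions, can take the stack from $\rep(w)$ to
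$\rep(w\val(X))$. The inverse operations then simulate a pop of $X$. Since
$\rep(\epsilon)=\epsilon$, this proves the lemma.

Let $N$ be a maximal stable node of $T(\val(X))$, with letter $a$. Let $u$ be the
prefix of $w\val(X)$ that precedes it, and put $u'=u\val(a)$. By
Lemma~\ref{lem:local} and~\eqref{eq:causal}, $N$ is a node of $T(u')$. The nodes of
$T(u')$ that are not in $T(u)$ end within $N$. So they are $N_0=N$, its descendants,
and its ancestors $N_1,N_2,\dots$, where $N_{i-1}$ is the last child of $N_i$.

Children of a native node are native, so the native ancestors are $N_1,\dots,N_j$
for some $j\ge0$. For $1\le i\le j$, the children of $N_i$ other than the last are
native roots of $T(u)$, and therefore they appear in $\rep(u)$. Taken together, for
$i=j,\dots,1$, they form a suffix of $\rep(u)$. The other maximal native nodes of
$T(u)$ remain maximal in $T(u')$. Hence pushing $a$ and contracting
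$N_1,\dots,N_j$ turns $\rep(u)$ into $\rep(u')$.

Finally, suppose that the preceding letter of $\dec(X)$ is also $a$. Then the node
before $N$ on its level has letter $a$, so $N$ is not at a cut and $j=0$. Thus in a
block $a^k$ of $\dec(X)$ contractions are needed only after the first letter, and the
other $k-1$ letters can be pushed at once.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:powers}]
Call a pair of states $(p,q)$ \emph{balanced} if $(p,\epsilon)$ leads to
$(q,\epsilon)$. For a set $E$ of balanced pairs and a letter $a$, form a weighted
graph on the states. A push of $a^k$ gives an edge of weight $k$, a pop of $a^k$
gives an edge of weight $-k$, and each pair in $E$ gives an edge of weight $0$. A
walk from $p$ to $q$ as in Lemma~\ref{lem:counter} shows that $(p,q)$ is balanced.
The algorithm guesses a list of distinct pairs that contains $(s,t)$. It certifies
each pair in this way, with $E$ being the set of earlier pairs.

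To see that this suffices, list the balanced pairs by the length of their shortest
computations, and consider such a computation. The cases of at most one transition
are immediate. If the stack is empty at an intermediate moment, the pair is a
composition of two earlier pairs.

Otherwise the bottom letter $a$ of the stack is the same throughout. Consider a
maximal period in which the stack is not in $a^*$. It begins with a push of a power
of some $b\ne a$ onto a stack $a^m$, where $m\geq1$. It ends with the pop that removes
the lowest $b$. This pop removes only letters $b$, so it leaves $a^m$. Hence the
period is a shorter computation for a balanced pair. Replacing all such periods by
edges from $E$ gives the required walk.
\end{proof}

\section{Additional material for Section~\ref{sec:fold}}

\begin{proof}[Proof of Lemma~\ref{lem:inv}]
Slides are sequences of folds, and line~\ref{line:loop} of
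Algorithm~\ref{alg:insert} is a sequence of $|x|$ folds. These operations only
shorten and split labels. This gives (Fold 1) and (Fold 2).

The property in (Fold 3) passes to images, so only new vertices need checking.
Suppose that a slide creates a vertex $r$. If the edge is absorbed, $r$ is identified
with an old vertex. Otherwise, by the maximality of $x$, the first letter of $y$
differs from the two directions that $r$ had in $Z$. The new vertex in
line~\ref{line:loop} has three distinct directions, because $xyx^{-1}$ is reduced and
$y$ is cyclically reduced.

For (Fold 4), suppose first that $e_i$ is not absorbed. After the first slide, no
transition of $Z$ at the origin of $e_i$ begins with the first letter of $e_i$. The
second slide achieves the same for $\bar e_i$ and keeps the origin and first letter
of $e_i$. The only conflict left is between $e_i$ and $\bar e_i$, and
line~\ref{line:loop} removes it. So the new $Z$ is folded.

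Suppose next that $e_i$ is pendant and is absorbed. One of its endpoints $v$ is not
incident with $e_1,\dots,e_{i-1}$. The earlier folds of this pass identified only
points of those edges, so $v$ is not incident with $Z$. A slide from $v$ therefore
does nothing, and the absorbing slide is the one from the other end. It identifies
$v$ with a point of $Z$, which leaves the expansion of $Z$ unchanged. In the
remaining case the pass is aborted.

Neither folds nor subdivisions increase $|E|-|V|$, so $|E|\le|V|+n$. By (Fold 3), all
but at most $n$ vertices have degree at least three, so $2|E|\ge3(|V|-n)$. Hence
$|V|\le5n$ and $|E|\le6n$. By (Fold 2), a label can be stored as an input nonterminal
and two positions. So each pass takes polynomial time by Lemmas~\ref{lem:tools}
and~\ref{lem:read}. In line~\ref{line:loop}, $x$ is the longest common prefix of the
label and its inverse.
\end{proof}

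\begin{proof}[Proof of Lemma~\ref{lem:potential}]
Consider the effect of one fold on a set of edges $Y$. If $Y$ contains both folded
edges, then $h(Y)$ is unchanged by an open fold and drops by $2$ under a closed one.
Otherwise the image of $Y$ is isomorphic to $Y$, or to $Y$ with two vertices
identified. Such an identification raises $b_1$ or lowers $b_0$, so $h$ does not
decrease.

Now let $Y$ attain the maximum in $\psi_\lambda(\Gamma)$, and let $Y'$ be its image in
$\Gamma'$. Then $h(Y')\ge h(Y)-2k$ and $|Y'|\le|Y|$, which proves the first claim.

For the second claim we show that $C\subseteq Y$. Suppose not, and call the edges
and vertices of $C$ outside $Y$ \emph{new}. Write
\[
h=b_1+|E|-|V| .
\]
Adding $C$ to $Y$ does not decrease $b_1$. Each new vertex has degree at least two,
and all its edges are new. So there are at least as many new edges as new vertices.
If there are more, $h$ increases. If the numbers are equal, the new edges form a
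nonempty graph disjoint from $Y$ with all degrees equal to two, and $b_1$ increases.
In both cases $h(Y\cup C)\ge h(Y)+1$. Since $|C|<\lambda$, this contradicts the choice
of $Y$.

Thus $C\subseteq Y$, and so $|Y'|\le(|C|-\ell)+|Y\setminus C|=|Y|-\ell$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:passes}]
Let $\Psi=\sum_{j=1}^{2n}\psi_{2^j}$. Taking $Y=\emptyset$ shows that
$\psi_\lambda\ge0$, and $b_1\le n$ shows that $\psi_\lambda\le2n$. So
$0\le\Psi\le4n^2$ at all times.

Suppose that a pass is aborted at $e_i$. Let $C$ be the expansion of
$\{e_1,\dots,e_i\}$ at the start of the pass, and let $\ell$ be the length of the
label of $e_i$. As $e_i$ is not pendant, $C$ has no vertex of degree one, and $e_i$ is
the longest of these $i\le6n$ edges. Hence $\ell\ge|C|/(6n)$. Since $e_i$ was
absorbed, the image of $C$ equals the image of $\{e_1,\dots,e_{i-1}\}$, and so it has
at most $|C|-\ell$ edges.

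We have $1\le|C|\le n2^n$, so there is $\lambda=2^j$ with $1\le j\le2n$ and
$|C|<\lambda\le2|C|$. Apply the second part of Lemma~\ref{lem:potential} to this
$\lambda$ and the first part to all the others. If the pass makes $k$ closed folds,
then $\Psi$ grows by at least
\[
\frac{\ell}{\lambda}-4nk\ \ge\ \frac1{12n}-4nk .
\]
There are at most $n$ closed folds altogether. So the number $A$ of aborted passes
satisfies $A/(12n)-4n^2\le4n^2$.
\end{proof}

\section{Additional material for Section~\ref{sec:lower}}

We use a standard consequence of free reduction. If a string has value $1$, its
letters can be matched in non-crossing pairs, so that each pair consists of mutually
inverse letters and encloses a string of value $1$. If its value lies in the subgroup
generated by the letters other than $\#$, the occurrences of $\#^{\pm1}$ can be
matched in this way.

\begin{proof}[Proof of Lemma~\ref{lem:start}]
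Alternating polynomial space equals \EXP~\cite{CKS}. Fix such a machine and an
input. Encode the state, the head position and the tape cells in disjoint groups of
bits of a vector in $\Z_2^d$, shifted so that the initial configuration is $0$. Once
the state, the head position and the scanned symbol are known, a move adds a fixed
vector.

We thus obtain polynomially many \emph{clauses}
$r=(\gamma;\delta_1,\dots,\delta_k)$, where $\gamma$ is a nonempty conjunction of
guards, $k\geq0$ and $\delta_j\in\Z_2^d$. An accepting state gives a clause with
$k=0$. An existential state gives one clause per move, and a universal state gives
one clause listing all moves. Let $W\subseteq\Z_2^d$ be the least set such that
$\rho\in W$ whenever, for some clause, $\rho$ satisfies $\gamma$ and all
$\rho+\delta_j$ are in $W$. The input is accepted if and only if $0\in W$.

For each clause $r$ introduce states $r^0,\dots,r^k$ and letters $r_1,\dots,r_k$ with
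$\theta(r_j)=\delta_j$. Add a chain of transitions labelled $1$ from $s$ to $r^0$ that
checks the guards of $\gamma$ one by one. Add also the transitions
\[
r^{j-1}\xrightarrow{\ r_j\ }s,\qquad
t\xrightarrow{\ r_j^{-1}\ }r^j\quad(1\le j\le k),\qquad
r^k\xrightarrow{\ 1\ }t,
\]
with guard $\top$. Clearly (Grd 1) holds. By induction on the definition of $W$, if
$\theta(v)\in W$ then $(s,v)$ leads to $(t,v)$.

Let $H$ be the graph formed by the transitions labelled $1$ and by \emph{shortcuts}
from $r^{j-1}$ to $r^j$. It consists of internally disjoint paths from $s$ to $t$, one
for each clause, so it is acyclic. Take a path of value $1$ in the automaton and
match its letters. A pair $r_j\cdots r_j^{-1}$ spans a subpath from $r^{j-1}$ to
$r^j$, so it can be replaced by a shortcut.

There is no pair $r_j^{-1}\cdots r_j$. Indeed, take an innermost one. It encloses a
path from $r^j$ to $r^{j-1}$, and replacing the outermost pairs of this path by
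shortcuts gives a walk from $r^j$ to $r^{j-1}$ in $H$, which is impossible.

So every nonempty path of value $1$ yields a nonempty walk in $H$ with the same ends.
This proves (Grd 2). It also shows that a computation from $(s,v)$ to $(t,v)$ follows
a single clause $r$. It checks $\gamma$ on $\theta(v)$, and for each $j$ it contains a
shorter computation from $(s,vr_j)$ to $(t,vr_j)$. By induction, $\theta(v)\in W$.
Hence the automaton accepts if and only if $0\in W$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:name}]
After doubling, every configuration $((p,\beta),v)$ reachable from $((s,0),1)$ has
$\beta=\theta_d(v)$. So the computations of the two automata correspond. Closed paths
project to closed paths with the same value, so (Grd 2) is preserved. So is (Grd 1).

For naming, (Grd 1) holds because $\theta$ vanishes on the names. The names and the
old letters together freely generate a subgroup, so we may treat the names as letters.
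Split a nonempty sequence of rules into maximal parts that come from paths of the
automaton. Its value is
\[
\hat p_1u_1\hat q_1^{-1}\;\hat p_2u_2\hat q_2^{-1}\cdots\hat p_ku_k\hat q_k^{-1},
\]
where $u_j$ is the reduced value of a nonempty path from $p_j$ to $q_j$. By maximality,
$q_j\ne p_{j+1}$. By (Grd 2), $u_j\ne1$ or $p_j\ne q_j$. So the displayed string is
reduced.

In particular it is not $1$, which gives (Grd 2). It equals $\hat s\,\hat t^{-1}$
exactly when the rules form a single path from $s$ to $t$ of value $1$. Along such a
path, the configuration $(q,u)$ corresponds to $\hat s\,u\,\hat q^{-1}$. This element
has the same image under $\theta$ as $u$, so the guards agree.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:merge}]
If $c\ne\top$, then $\theta$ vanishes on $\#$ and on every $w_i$ in $g_c$. This gives
(Grd 1). A rule with label $w_i$ and guard $c$ is simulated by
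\[
(\#^{-1}w_{i-1}^{-1}\cdots\#^{-1}w_1^{-1})\;g_c\;
(w_k^{-1}\#^{-1}\cdots w_{i+1}^{-1}\#^{-1})=w_i ,
\]
where each $w_j^{-1}$ is read in reduced form. For $c\ne\top$ the first bracket does
not change $\theta$, so the guard has the same outcome. Hence the automaton accepts
whenever the rule system does.

Now consider a nonempty path from $s$ to $s$ whose value lies in $F(\Delta)$. Write its
label as a sequence of \emph{markers} $\#^{\pm1}$ and \emph{tokens}. The \emph{rule
tokens} are the $w_i$ inside the strings $g_c$. The \emph{left} and \emph{right tokens}
are the strings from $R$, possibly empty, in the left and right starred parts. The
markers $\#^{-1}$ are likewise called left or right. Note that
\begin{itemize}
\item both neighbours of a marker $\#$ are rule tokens;
\item a left token is immediately preceded by a left marker;
\item a right token is immediately followed by a right marker.
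\end{itemize}

Match the markers. Let $S$ be the whole sequence or the inside of a pair. A token is
\emph{exposed} in $S$ if no pair within $S$ encloses it. The value of $S$ is the
product of its exposed tokens. Call a pair \emph{bad} if it is opened by $\#$ and
closed by a left marker, or opened by a right marker and closed by $\#$.

\medskip\noindent\emph{Claim.} Let $S$ be the whole sequence or the inside of a bad
pair. If a left or right token is exposed in $S$, then $S$ contains a bad pair.

Indeed, the left marker before an exposed left token belongs to $S$, because a left
marker never opens a bad pair. Since the token is exposed, this marker closes its
pair, which is therefore bad. Symmetrically, the right marker after an exposed right
token belongs to $S$ and opens a bad pair. This proves the claim.

\medskip
Suppose that there is a bad pair, and let $S$ be the inside of an innermost one. By
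the claim, only rule tokens are exposed in $S$. There is at least one, namely the
neighbour in $S$ of the marker $\#$ of this pair. So a nonempty product of rule labels
equals $1$, contrary to (Grd 2) for the rule system.

Hence there are no bad pairs, and by the claim only rule tokens are exposed in the
whole sequence. Again there is at least one. This is clear if there are no markers;
otherwise take the outer neighbour of the marker $\#$ of an outermost pair. So the
value of the path is a nonempty product of rule labels, and it is not $1$.

This proves (Grd 2) for closed paths through $s$, since such a path can be rotated to
start at $s$. Any other nonempty closed path stays within one starred part. It reads a
nonempty reduced string, so its value is not $1$ either.

Finally, let the path be a computation from $(s,1)$ to $(s,z)$. The value $v$ of the
prefix before an exposed token is the product of the earlier exposed tokens. The token
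belongs to an occurrence of some $g_c$. If $c\ne\top$, then $\theta$ vanishes on all
tokens and markers of $g_c$. So $\theta(v)$ equals the value of $\theta$ at the start of
that occurrence, where $c$ was satisfied. Thus the exposed tokens form a computation
of the rule system from $1$ to $z$.
\end{proof}

\end{document}
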